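\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\newtheorem*{introA}{Theorem (Theorem~\ref{linear})}
\newtheorem*{introB}{Theorem (Corollary~\ref{cyclic})}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bS}{\overline S}
\newcommand{\bM}{\overline M}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{Ext}

\title{Regularity Bounds from the Early Maximal Graded Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

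\begin{document}

\begin{abstract}
We prove McCullough's conjecture on the maximal graded shifts of a module with prescribed annihilator and sharpen his linear regularity bound. We then bound the regularity of an ideal in terms of any number of initial steps of its resolution. A fixed fraction of the steps gives a polynomial bound whose degree is independent of the number of variables. Examples show that the Eisenbud-Huneke-Ulrich weak convexity inequality fails in general.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S=k[x_1,\ldots,x_n]$ is a standard graded polynomial ring over an arbitrary field, $M$ is a nonzero finitely generated graded $S$-module, and $I$ is a nonzero proper homogeneous ideal. The maximal graded shifts and the partial regularities of $M$ are
\begin{align*}
T_i(M)&=\sup\{j\mid \tor_i^S(M,k)_j\ne0\},\\
\reg_s(M)&=\sup\{T_i(M)-i\mid 0\le i\le s\},
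\end{align*}
where $\sup\emptyset=-\infty$. Once $s\ge\pd(M)$, the number $\reg_s(M)$ is the Castelnuovo-Mumford regularity $\reg(M)$. This paper concerns the following problem, a version of which is attributed to Engheta in \cite{M12}.

\begin{qst}\label{question}
How large can $\reg(S/I)$ be in terms of $\reg_s(S/I)$?
\end{qst}

The case $s=1$ is classical. If $I$ is generated in degrees at most $d$, then $\reg(I)\le(2d)^{2^{n-2}}$ by work of Galligo, Giusti and Caviglia-Sbarra \cite{CS}. The smallest exponents of $d$ that we know of are due to Chardin-Fall \cite{CF} and Chardin-Fall-Nagel \cite[Example 3.6]{CFN}. With $c=\codim(I)$ and $\delta=\dim(S/I)$, they give
\begin{equation}\label{eqCFN}
\reg(I)\le\bigl((c+1)d^{c+1}\bigr)^{2^{\delta-2}}\quad\text{and}\quad
\reg(I)\le(3d^3)^{2^{n-4}}
\end{equation}
for $\delta\ge2$ and $n\ge4$, respectively. (See \cite{CDS1} for other refinements.) For $s=\lceil n/2\rceil$, McCullough \cite[Theorem 4.7]{M12} proved that
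\begin{equation}\label{eqhalf}
\reg(S/I)\le\sum_{i=1}^sT_i(S/I)+\frac1{(s-1)!}\prod_{i=1}^sT_i(S/I),
\end{equation}
a polynomial bound whose degree grows with $n$. Caviglia-De Stefani \cite{CDS2} allow any fixed fraction of the resolution. Their bound involves the number of generators of $I$ instead of $n$, and it is an iterated exponential in the partial regularity.

Linear bounds go back to the following result.

\begin{thm}[Eisenbud-Huneke-Ulrich {\cite[Corollary 4.2]{EHU}}]\label{EHUthm}
Set $p=\pd(M)$ and let $J\subseteq\ann(M)$ be a homogeneous ideal. Assume that $\dim(M)-\depth(M)\le1$ and $\depth(S/J)\ge\depth(M)$. Then
\[T_p(M)\le T_{p-q}(M)+T_q(S/J)\qquad\text{for }0\le q\le\codim(J).\]
\end{thm}

When $\dim(S/I)-\depth(S/I)\le1$ and $p=\pd(S/I)$, one also obtains from \cite[Corollary 4.1]{EHU} the weak convexity inequality
\begin{equation}\label{eqconvex}
T_p(S/I)\le T_i(S/I)+T_{p-i}(S/I)\qquad(0\le i\le p).
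\end{equation}
McCullough asked whether \eqref{eqconvex} holds for all ideals \cite[Question 5.1]{M12}, and conjectured that the first assumption of Theorem~\ref{EHUthm} can be dropped \cite[Conjecture 1.4]{M18}. He proved the conjecture for principal $J$. His main theorem is the following weaker estimate.

\begin{thm}[McCullough {\cite[Theorem 3.3]{M18}}]\label{Mthm}
Set $p=\pd(M)$ and let $J\subseteq\ann(M)$ be a homogeneous ideal such that $S/J$ is Cohen-Macaulay of codimension $c$ and $T_1(S/J)\ge2$. Then
\[\reg(M)\le\max\Bigl\{T_i(M)+\sum_{j=1}^cb_jT_j(S/J)\Bigr\}+T_c(S/J)-p,\]
where the maximum is over all nonnegative integers $i,b_1,\ldots,b_c$ with $i+\sum_j(j+1)b_j\le p-c$.
\end{thm}

Our first result proves the conjecture, and shows that neither assumption of Theorem~\ref{EHUthm} is needed. It also removes the sums $\sum b_jT_j(S/J)$ and the Cohen-Macaulay hypothesis from Theorem~\ref{Mthm}.

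\begin{introA}
Set $p=\pd(M)$. For every homogeneous ideal $J\subseteq\ann(M)$ and every $0\le q\le\codim(J)$,
\begin{align*}
T_p(M)&\le T_{p-q}(M)+T_q(S/J),\\
\reg(M)&\le\max\{\reg_{p-q-1}(M),\ T_{p-q}(M)+T_q(S/J)-p\}.
\end{align*}
\end{introA}

For an ideal of codimension $c$, this still requires $p-c$ steps of the resolution. Our main result, Theorem~\ref{main}, applies to any smaller number of steps. For cyclic modules it reads as follows, where $e=2.718\ldots$ is Euler's number.

\begin{introB}
Set $p=\pd(S/I)$ and $c=\codim(I)$. Let $s\ge1$ and $D=\reg_s(S/I)+1$.
\begin{enumerate}
\item[(a)] If $s<p-c$, then
\[\reg(S/I)<(100s^3D)^{\gamma},\qquad\gamma=\frac{c+s-1}{s}\Bigl(1+\frac1s\Bigr)^{p-c-s-1}.\]
\item[(b)] If $s\ge p/\tau$ for a real number $\tau\ge1$, then $\reg(S/I)<(100s^3D)^{e^{\tau-1}}$.
\end{enumerate}
\end{introB}

Thus half of the syzygies give a bound of degree less than $3$ in $D$, in place of the degree $\lceil n/2\rceil$ in \eqref{eqhalf}. For $s=1$, the exponents of $d$ in \eqref{eqCFN} drop from $(c+1)2^{\delta-2}$ to $c\,2^{\delta-2}$ and from $3\cdot2^{n-4}$ to $2^{n-3}$ (Corollary~\ref{generators}). These are comparisons of growth rates: for small degrees the earlier bounds can be numerically better.

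When $c\ge2$ and $s=p-c-1$, the exponent $\gamma$ is optimal (Corollary~\ref{sharp}). The examples that show this come from a construction of Ullery \cite{U}, and they also settle McCullough's question. For given $p$, $i$ and $c\ge2$, inequality \eqref{eqconvex} holds for all ideals if and only if $\min\{i,p-i\}\le c$.

Section~\ref{prelim} contains the homological tools. The bounds and the examples are in Section~\ref{results}.

\section{Preliminary Results}\label{prelim}

We write $\m$ for the homogeneous maximal ideal, $\lambda$ for length, and $(-)^\vee$ for the graded $k$-dual. Set $a_i(M)=\sup\{u\mid H^i_\m(M)_u\ne0\}$. We use the formula $\reg(M)=\max_i\{a_i(M)+i\}$ and graded local duality,
\[\ext^j_S(M,S)\cong H^{n-j}_\m(M)^\vee(n);\]
see \cite[Sections 3.6 and 4.3]{BH}. We also use the fact \cite[Proposition 2.2]{M18} that
\begin{equation}\label{eqinc}
T_i(M)<T_{i+1}(M)\qquad\text{for }0\le i<\codim(M).
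\end{equation}

Let $F_\bullet$ be a complex of finitely generated graded free $S$-modules, let $P_\bullet$ be the minimal free resolution of $S/J$ for a proper homogeneous ideal $J$, and let $N$ be a nonzero finitely generated graded module. The modules
\[X^{a,b}=\Hom_S(F_a\otimes P_b,N)\]
form a double complex, with anticommuting differentials $d'\colon X^{a,b}\to X^{a+1,b}$ and $d''\colon X^{a,b}\to X^{a,b+1}$ of internal degree zero. Note that $X^{\bullet,0}=\Hom_S(F_\bullet,N)$. For a fixed $j$, a \emph{staircase of length $q$} is a sequence $(z_0,\ldots,z_q)$ with $z_b\in X^{j-b,b}$ such that
\[d'z_0=0\qquad\text{and}\qquad d''z_{b-1}+d'z_b=0\quad(1\le b\le q).\]
The next lemma is a diagram chase of a kind familiar from work on the canonical element conjecture \cite{Ho}.

\begin{lem}\label{stair}
Suppose that $J$ contains an $N$-regular sequence of length $q$. If $(z_0,\ldots,z_q)$ is a staircase with $z_q=0$, then $z_0$ is a coboundary in $\Hom_S(F_\bullet,N)$.
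\end{lem}

\begin{proof}
We have $\ext^b_S(S/J,N)=0$ for $b<q$, so each complex $(X^{a,\bullet},d'')$ is exact in positions $b<q$. We use induction on $q$, the case $q=0$ being trivial. For $q\ge1$ we have $d''z_{q-1}=0$. If $q=1$, this forces $z_0=0$. If $q\ge2$, write $z_{q-1}=d''v$ and put $z'=z_{q-2}-d'v$. Then $d'z'=d'z_{q-2}$ and
\[d''z'=-d'z_{q-1}+d'd''v=0.\]
Replacing $z_{q-2}$ by $z'$ and $z_{q-1}$ by $0$ therefore gives a staircase of length $q-1$ that ends in zero. Its first term differs from $z_0$ by a coboundary, and the induction hypothesis applies.
\end{proof}

Dual resolutions were used to bound the last shift in \cite{HS} and \cite[Theorem 3.1]{M18}. There the key point is that $\ann(M)$ kills $\ext^p_S(M,S)$. We use the following statement instead.

\begin{prop}\label{subquot}
Let $J\subseteq\ann(M)$ be a homogeneous ideal containing an $N$-regular sequence of length $q$. Let $F_\bullet$ and $P_\bullet$ be the minimal free resolutions of $M$ and $S/J$. Then, for every $j$, the module $\ext^j_S(M,N)$ is a graded subquotient of $\Hom_S(F_{j-q}\otimes P_q,N)$.
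\end{prop}

\begin{proof}
The staircases of length $q$ starting in $X^{j,0}$ form a graded module $Z$. Consider the maps of degree zero
\[\rho\colon Z\to\ext^j_S(M,N),\ \ z\mapsto[z_0],\qquad\quad
\sigma\colon Z\to X^{j-q,q},\ \ z\mapsto z_q.\]
Lemma~\ref{stair} says that $\ker\sigma\subseteq\ker\rho$, so $\rho(Z)$ is a quotient of $\sigma(Z)$. It remains to show that $\rho$ is onto.

The complex $F_\bullet\otimes P_\bullet$ consists of free modules, and its zeroth homology is $M/JM=M$. Since $F_\bullet$ is a resolution, the identity of $M$ lifts to a chain map $\pi\colon F_\bullet\otimes P_\bullet\to F_\bullet$. The restriction of $\pi$ to the subcomplex $F_\bullet\otimes P_0=F_\bullet$ also lifts the identity of $M$, so it is homotopic to the identity. Now let $\varphi\colon F_j\to N$ be a cocycle. Then $\varphi\circ\pi_j$ is a cocycle in the total complex of $X$. Its components in $X^{j,0},\ldots,X^{j-q,q}$ form a staircase $z$ with $\rho(z)=[\varphi]$.
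\end{proof}

A linear form $y$ is \emph{filter-regular} on $M$ if $0:_My$ has finite length. When $k$ is infinite, a general linear form has this property. A sequence is filter-regular if each term is filter-regular modulo the preceding ones. Such a sequence is regular if its length is at most $\depth(M)$. Reducing a resolution modulo a longer filter-regular sequence can destroy exactness, but the reduced complex still computes local cohomology.

\begin{lem}\label{duality}
Let $y_1,\ldots,y_{n-\nu}$ be linearly independent linear forms that are a filter-regular sequence on $M$. Set $\bS=S/(y_1,\ldots,y_{n-\nu})$ and $\bM=M\otimes\bS$. Then
\[\ext^j_S(M,\bS)\cong H^{\nu-j}_\m(\bM)^\vee(\nu)\qquad\text{for }0\le j\le\nu.\]
\end{lem}

\begin{proof}
For $b>0$, the Koszul homology $\tor_b^S(M,\bS)$ vanishes at every prime other than $\m$, so it has finite length. In the change of rings spectral sequence
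\[\ext^a_{\bS}(\tor^S_b(M,\bS),\bS)\Longrightarrow\ext^{a+b}_S(M,\bS),\]
the terms with $b>0$ thus vanish unless $a=\nu$. All terms with $a>\nu$ vanish as well. Hence the sequence degenerates, and $\ext^j_S(M,\bS)\cong\ext^j_{\bS}(\bM,\bS)$ for $j\le\nu$. Now apply local duality over $\bS$.
\end{proof}

\begin{lem}\label{length}
If $U$ has finite length and $V$ is a subquotient of $U$, then $\lambda(V/gV)\le\lambda(U/gU)$ for every $g\in S$.
\end{lem}

\begin{proof}
This is clear for quotients. For submodules it follows from the equality $\lambda(V/gV)=\lambda(0:_Vg)$.
\end{proof}

\section{Main Results}\label{results}

We start with the linear bounds. Part (b) below contains \cite[Conjecture 1.4]{M18}.

\begin{thm}\label{linear}
Set $p=\pd(M)$. Let $J\subseteq\ann(M)$ be a homogeneous ideal and let $0\le q\le\codim(J)$. Then
\begin{enumerate}
\item[(a)] $a_{n-j}(M)+n\le T_{j-q}(M)+T_q(S/J)$ for all $j$;
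\item[(b)] $T_p(M)\le T_{p-q}(M)+T_q(S/J)$;
\item[(c)] $\reg(M)\le\max\{\reg_{p-q-1}(M),\ T_{p-q}(M)+T_q(S/J)-p\}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{subquot} with $N=S$, the module $\ext^j_S(M,S)$ vanishes in degrees below $-T_{j-q}(M)-T_q(S/J)$. Local duality gives (a). Since $F_\bullet$ is minimal, $\ext^p_S(M,S)$ has a minimal generator of degree $-T_p(M)$, which gives (b).

For (c) we must bound $a_{n-j}(M)+n-j$ for $0\le j\le p$. If $j<p-q$, then (a) with $0$ in place of $q$ bounds it by $T_j(M)-j\le\reg_{p-q-1}(M)$. Otherwise $j=p-q+b$ with $0\le b\le q$. Applying (a) with $b$ in place of $q$, and then \eqref{eqinc} for $S/J$, we get
\begin{align*}
a_{n-j}(M)+n-j&\le T_{p-q}(M)-(p-q)+T_b(S/J)-b\\
&\le T_{p-q}(M)-(p-q)+T_q(S/J)-q.\qedhere
\end{align*}
\end{proof}

\begin{rmk}
In the setting of Theorem~\ref{Mthm}, the bound in (c) with $q=c$ never exceeds the bound of that theorem. Indeed, $T_{p-c}(M)+T_c(S/J)-p$ is the term there with $i=p-c$. For $i<p-c$, take $b_1=\lfloor(p-c-i)/2\rfloor$ and $b_j=0$ for $j>1$. Since $T_1(S/J)\ge2$ and $T_c(S/J)\ge c+1$, the resulting term is at least
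\[T_i(M)+(p-c-i-1)+(c+1)-p=T_i(M)-i.\]
Equality holds in (b) and (c) for $M=S/(x_1^d,\ldots,x_p^d)$ and $J=(x_1^d,\ldots,x_q^d)$.
\end{rmk}

\begin{cor}\label{lincyclic}
Set $p=\pd(S/I)$ and $c=\codim(I)$.
\begin{enumerate}
\item[(a)] We have $\reg(S/I)\le\reg_{p-c}(S/I)+c\,(T_1(S/I)-1)$.
\item[(b)] Inequality \eqref{eqconvex} holds whenever $\min\{i,p-i\}\le\max\{c,2\}$. In particular, it holds for all $i$ if $p\le2c+1$ or $p\le5$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $k$ is infinite. Then $I$ contains a regular sequence of $c$ forms of degree $T_1(S/I)$. Part (a) follows from Theorem~\ref{linear}(c), with $q=c$ and $J$ generated by this sequence.

Theorem~\ref{linear}(b) with $J=I$ gives \eqref{eqconvex} when $\min\{i,p-i\}\le c$. This proves (b) unless $c=1$ and $I$ is not principal. In that case $I=fI'$ with $I'$ proper of codimension at least $2$, and $T_j(S/I)=T_j(S/I')+\deg(f)$ for $j\ge1$. The inequality for $I$ then follows from the one for $I'$.
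\end{proof}

We now turn to the case where fewer than $p-c$ steps of the resolution are known.

\begin{thm}\label{main}
Let $M$ be generated by $\mu$ homogeneous elements of nonnegative degree, and set $p=\pd(M)$. Let $c,s,D$ be positive integers with $c+s<p$. Suppose that $\reg_s(M)<D$ and that $\ann(M)$ contains a regular sequence of $c$ forms of degree at most $D$. Then
\[\reg(M)<\Bigl(\mu^{1/s}\,(100s^3D)^{(c+s-1)/s}\Bigr)^{(1+1/s)^{p-c-s-1}}.\]
\end{thm}

As in \cite{CS} and \cite[Section 3]{CFN}, we pass through successive hyperplane sections and keep track of both the regularity and the size of $H^0_\m$. In those papers the regularity can increase at each step by the full length of $H^0_\m$ of the section. The new point is that Lemma~\ref{stair} limits the increase to roughly the $s$th root of a smaller quantity, the number $w$ below.

Until the end of the proof we keep the hypotheses of Theorem~\ref{main} and assume, as we may, that $k$ is infinite. Let $J$ be generated by the given regular sequence, and let $F_\bullet$ be the minimal free resolution of $M$. For $c+s\le\nu\le p$, a \emph{section in $\nu$ variables} is a ring $\bS=S/(y_1,\ldots,y_{n-\nu})$, where the $y_i$ are linearly independent linear forms that are a filter-regular sequence on $M\oplus S/J$. Write $\bM=M\otimes\bS$ and $H=H^0_\m(\bM)$. We say that the section has \emph{type $(r,w)$} if $\reg(\bM)\le r$ and
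\[\lambda(H/gH)\le w\min\{\deg(g),D\}\qquad\text{for every nonzero form }g\in\bS.\]

\begin{lem}\label{base}
Every section in $c+s$ variables has type $(r_0,w_0)$, where
\[r_0=(c+s)(D-1)\qquad\text{and}\qquad w_0=\mu(eD)^{c+s-1}.\]
\end{lem}

\begin{proof}
Put $\nu=c+s$. Since $\depth(S/J)=n-c$, the $y_i$ form a regular sequence on $S/J$. Homogeneous regular sequences can be permuted, so the generators of $J$ form a regular sequence on $\bS$. Apply Proposition~\ref{subquot} with $N=\bS$ and $q=c$. For $j\le\nu$ we have $j-c\le s$, so
\[T_{j-c}(M)+T_c(S/J)\le(D-1+j-c)+cD\le r_0+j.\]
Hence $\ext^j_S(M,\bS)$ vanishes in degrees below $-r_0-j$, and Lemma~\ref{duality} gives $\reg(\bM)\le r_0$.

It follows that $H$ embeds in $\bM/\bM_{>r_0}$. This module is a quotient of a direct sum of $\mu$ shifted copies of $U=\bS/\m^{r_0+1}\bS$, because $M$ is generated in nonnegative degrees. For a nonzero form $g$ of degree $\ell$ we have
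\[\lambda(U/gU)=\sum_{r_0-\ell<u\le r_0}\dim_k\bS_u\le\ell\binom{\nu D-1}{\nu-1},\]
and also
\[\lambda(U/gU)\le\lambda(U)=\binom{\nu D}{\nu}=D\binom{\nu D-1}{\nu-1}.\]
Finally,
\[\binom{\nu D-1}{\nu-1}\le\frac{(\nu D)^{\nu-1}}{(\nu-1)!}
=D^{\nu-1}\prod_{i=1}^{\nu-1}\Bigl(1+\frac1i\Bigr)^i\le(eD)^{\nu-1}.\]
Lemma~\ref{length} now gives the required bound on $\lambda(H/gH)$.
\end{proof}

\begin{lem}\label{step}
Let $c+s<\nu\le p$. Suppose that every section in $\nu-1$ variables has type $(r,w)$, where $r\ge D-1$. Let $t\ge D$ be an integer with
\begin{equation}\label{eqt}
\binom{t+s+1}{s+1}>(t+1)w,
\end{equation}
and set $r'=r+(\nu-s+1)t$. Then every section in $\nu$ variables has type $(r',(r'+1)w)$.
\end{lem}

\begin{proof}
Fix a section $\bS$ in $\nu$ variables. Put $E=H^\vee$ and $q=\nu-s$.

\smallskip
\emph{Step 1. For every nonzero form $g\in\bS$ and every $u$,}
\begin{equation}\label{eqslice}
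\dim_k(0:_Eg)_{-u}=\dim_k(H/gH)_u\le w\min\{\deg(g),D\}.
\end{equation}
\emph{Moreover,}
\begin{equation}\label{eqhigher}
a_i(\bM)+i\le r\qquad\text{for }i\ge1.
\end{equation}

The equality in \eqref{eqslice} is duality. Choose a nonzero linear form $y\in\bS$ that is filter-regular on $\bM\oplus\bS/J\bS$ and does not divide $g$. Then $\bS/(y)$ is a section in $\nu-1$ variables in which $g$ is nonzero. As $y$ is a nonzerodivisor on $\bM/H$, the module $H/yH$ embeds in $H^0_\m(\bM/y\bM)$. For $V=H/gH$, Lemma~\ref{length} therefore gives
\[\lambda(V/yV)=\lambda\bigl(H/(y,g)H\bigr)\le w\min\{\deg(g),D\}.\]
Summing the inequalities $\dim_kV_v-\dim_kV_{v-1}\le\dim_k(V/yV)_v$ over $v\le u$ proves \eqref{eqslice}.

Since $0:_{\bM}y$ has finite length, for $i\ge1$ there are exact sequences
\[H^{i-1}_\m(\bM/y\bM)_{u+1}\longrightarrow H^i_\m(\bM)_u\xrightarrow{\ y\ }H^i_\m(\bM)_{u+1}.\]
The first term is zero when $u+i>r$, and $H^i_\m(\bM)$ vanishes in large degrees. Descending induction on $u$ proves \eqref{eqhigher}.

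\smallskip
\emph{Step 2. If $u>r+qt$ and $h\in E_{-u}$ is killed by a regular sequence $f_1,\ldots,f_q\in\bS_t$, then $h=0$.}

Let $K_\bullet$ be the Koszul complex on $f_1,\ldots,f_q$ over $\bS$, so that $K_b$ is generated in degree $bt$. Consider the double complex
\[X^{a,b}=\Hom_{\bS}\bigl((F_a\otimes_S\bS)\otimes_{\bS}K_b,\bS\bigr).\]
By Lemma~\ref{duality}, $h$ is represented by a cocycle $z_0\in X^{\nu,0}$ of degree $-u-\nu$. We extend $z_0$ to a staircase of length $q$ whose terms all have this degree.

Suppose that $z_0,\ldots,z_b$ have been found, with $b<q$. Then $d''z_b\in X^{\nu-b,b+1}$ is a $d'$-cocycle. Its class lies in a direct sum of copies of
\[\ext^{\nu-b}_S(M,\bS)_{-u-\nu+(b+1)t}\cong\Hom_k\bigl(H^b_\m(\bM)_{u-(b+1)t},k\bigr).\]
For $b=0$ the class is $\pm(f_1h,\ldots,f_qh)=0$. For $b\ge1$ the displayed space is zero by \eqref{eqhigher}, because $u-(b+1)t\ge u-qt>r$. In both cases we can solve $d'z_{b+1}=-d''z_b$.

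The last term $z_q$ lies in $X^{s,q}$. The module $F_s\otimes K_q$ is generated in degrees at most
\[D-1+s+qt\le r+s+qt<u+\nu,\]
so $z_q=0$. Lemma~\ref{stair}, applied over $\bS$, gives $h=0$.

\smallskip
\emph{Step 3. We have $H_u=0$ for $u>r'=r+(q+1)t$.}

Suppose that $0\ne h\in E_{-u}$ with $u>r'$. Let $\fa\subseteq\bS$ be the ideal generated by the forms of degree $t$ that kill $h$. Taking $g$ of large degree in \eqref{eqslice} shows that every graded component of $E$ has dimension at most $wD$. Hence, by \eqref{eqt},
\begin{equation}\label{eqsmall}
\dim_k(\bS/\fa)_t=\dim_k\bS_th\le wD<\binom{t+s+1}{s+1}.
\end{equation}
The right side counts the monomials of degree $t$ in $s+2$ variables. So a Noether normalization of $\bS/\fa$ by linear forms has at most $s+1$ variables. Since $\nu\ge s+2$, we can enlarge it to a polynomial subring $B\subseteq\bS$ on exactly $s+2$ independent linear forms, and $\bS/\fa$ is a finite $B$-module.

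By \eqref{eqsmall}, the space $W=\fa\cap B_t$ is nonzero. Let $g$ be the greatest common divisor in $B$ of its elements. Set $\ell=\deg(g)\le t$ and write $W=gW'$. We claim that $gh=0$.

The element $gh$ is killed by $\fb=\fa+W'\bS$, so we may assume that $\fb$ is proper. The elements of $W'$ have no common factor in $B$, whence $\dim(B/W'B)\le s$. As $\bS/\fb$ is finite over $B/W'B$, we get $\codim(\fb)\ge\nu-s=q$. The ideal $\fb$ is generated in degrees at most $t$, so it contains a regular sequence of $q$ forms of degree $t$. Since $gh\in E_{-(u-\ell)}$ and $u-\ell>r+qt$, Step 2 proves the claim.

It follows that $\ell\ge1$ and $B_th\subseteq0:_Eg$. On the other hand, $B_th\cong B_t/W$ maps onto $B_t/gB_{t-\ell}$, so
\[\dim_kB_th\ge\sum_{i=t-\ell+1}^t\binom{i+s}{s}\ge\frac{\ell}{t+1}\binom{t+s+1}{s+1}>\ell w.\]
The middle inequality holds because we have summed the $\ell$ largest of the $t+1$ terms of $\sum_{i=0}^t\binom{i+s}{s}=\binom{t+s+1}{s+1}$. This contradicts \eqref{eqslice} and completes Step 3.

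\smallskip
Step 3 and \eqref{eqhigher} give $\reg(\bM)\le r'$. The module $H$ is concentrated in degrees $0,\ldots,r'$, and summing \eqref{eqslice} over these degrees bounds $\lambda(H/gH)$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Set $\xi=c+s+2$ and $\theta=e^{2/\xi}$. Starting from the numbers $r_0,w_0$ of Lemma~\ref{base}, define for $j\ge1$
\begin{align*}
t_j&=\bigl\lfloor(s+1)w_{j-1}^{1/s}\bigr\rfloor,& r_j&=r_{j-1}+(c+j+1)t_j,\\
R_j&=\tfrac12(s+1)\,\xi^2\theta^{j-1}w_{j-1}^{1/s},& w_j&=R_jw_{j-1}.
\end{align*}
The sequences $w_j$ and $t_j$ are nondecreasing, and $t_j\ge(s+1)D$ because $w_0\ge D^s$. The pair $(t_j,w_{j-1})$ satisfies \eqref{eqt}, since
\[\frac1{t_j+1}\binom{t_j+s+1}{s+1}=\prod_{i=2}^{s+1}\Bigl(1+\frac{t_j}{i}\Bigr)\ge\Bigl(1+\frac{t_j}{s+1}\Bigr)^s>w_{j-1}.\]
Also $r_0+1\le(c+s)D\le(c+1)t_j$ and $c+j+2\le\xi+j-1\le\xi e^{(j-1)/\xi}$. Therefore
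\[r_j+1\le t_j\sum_{i=0}^j(c+i+1)\le\tfrac12(c+j+2)^2t_j\le R_j.\]
By Lemmas~\ref{base} and~\ref{step} and induction, every section in $c+s+j\le p$ variables has type $(r_j,w_j)$. A section in $p$ variables is cut out by $n-p=\depth(M)$ linear forms. These form an $M$-regular sequence, so for such a section $\reg(\bM)=\reg(M)$. Thus $\reg(M)<R_{p-c-s}$.

The definitions give $R_{j+1}=\theta R_j^{1+1/s}$, that is, $\theta^sR_{j+1}=(\theta^sR_j)^{1+1/s}$. Consequently
\[\reg(M)<(\theta^sR_1)^{(1+1/s)^{p-c-s-1}}.\]
To estimate $\theta^sR_1$, put
\[\alpha=\frac{c+s-1}{s}\ge1,\qquad\kappa=\tfrac12(s+1)(s+3)^2e^{2s/(s+3)}>e^2.\]
Then $s+3\le\xi=\alpha s+3\le\alpha(s+3)$ and $\alpha^2\le e^{2(\alpha-1)}\le\kappa^{\alpha-1}$. Hence
\[\theta^sR_1=\tfrac12(s+1)\xi^2e^{2s/\xi}\mu^{1/s}(eD)^\alpha
\le\alpha^2\kappa\,\mu^{1/s}(eD)^\alpha\le\mu^{1/s}(e\kappa D)^\alpha.\]
For $s=1$ we have $e\kappa=16e^{3/2}<100$. For $s\ge2$ we have $e\kappa\le\frac12\cdot\frac32\cdot\frac{25}4\,e^3s^3<100s^3$. This completes the proof.
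\end{proof}

For cyclic modules we obtain the following answer to Question~\ref{question}.

\begin{cor}\label{cyclic}
Set $p=\pd(S/I)$ and $c=\codim(I)$. Let $s\ge1$ and $D=\reg_s(S/I)+1$.
\begin{enumerate}
\item[(a)] If $s<p-c$, then $\reg(S/I)<(100s^3D)^\gamma$, where
\[\gamma=\frac{c+s-1}{s}\Bigl(1+\frac1s\Bigr)^{p-c-s-1}\le\Bigl(1+\frac1s\Bigr)^{p-s-2}.\]
\item[(b)] If $s\ge p/\tau$ for a real number $\tau\ge1$, then $\reg(S/I)<(100s^3D)^{e^{\tau-1}}$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $k$ is infinite. Since $T_1(S/I)\le D$, the ideal $I$ contains a regular sequence of $c$ forms of degree $D$. So (a) follows from Theorem~\ref{main} with $\mu=1$, together with Bernoulli's inequality $1+\frac{c-1}s\le(1+\frac1s)^{c-1}$.

If $s<p-c$, then (b) follows from (a), as $\gamma\le e^{(p-s)/s}\le e^{\tau-1}$. If $s\ge p-c$, then Corollary~\ref{lincyclic}(a) gives
\[\reg(S/I)<(c+1)D\le2\tau sD\le(100s^3D)^\tau,\]
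and $\tau\le e^{\tau-1}$.
\end{proof}

\begin{cor}\label{generators}
Let $I$ be generated in degrees at most $d$, and set $c=\codim(I)$ and $\delta=\dim(S/I)$. Then
\[\reg(I)\le(100d)^{c\,2^{\delta-2}}\ \text{ if }\delta\ge2,\qquad
\reg(I)\le(100d)^{2^{n-3}}\ \text{ if }n\ge3.\]
\end{cor}

\begin{proof}
Recall that $\reg(I)=\reg(S/I)+1$, and set $p=\pd(S/I)$. If $p\le c+1$, then Corollary~\ref{lincyclic}(a) gives $\reg(I)\le(c+1)d$, which implies both bounds. Otherwise apply Corollary~\ref{cyclic}(a) with $s=1$. Here $D\le d$ and
\[\gamma=c\,2^{p-c-2}\le c\,2^{\delta-2}=c\,2^{n-c-2}\le2^{n-3}.\qedhere\]
\end{proof}

We close by examining how sharp these results are. The construction in the next proof is Ullery's \cite[Section 2]{U}. Her examples \cite[Section 3]{U} start from pure modules whose resolutions are linear until the last step. Our only change is to substitute $x_i^d$ for $x_i$ in those modules first. We include the short verification, which works over any field.

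\begin{prop}\label{examples}
Let $c,m\ge2$ and $p=m+c$. Let $d,N$ be positive integers with
\begin{equation}\label{eqrank}
\binom{N+m-1}{m-1}\le\binom{d+c-1}{c-1}.
\end{equation}
Then there is a homogeneous ideal $I$ in a polynomial ring $S$ in $p$ variables such that $\codim(I)=c$, $\pd(S/I)=p$, and
\[T_i(S/I)\le(i+1)d\quad(1\le i<m),\qquad T_p(S/I)=(N+m+1)d+c.\]
\end{prop}

\begin{proof}
Let $A=k[x_1,\ldots,x_m]$ and $Q=(x_1^d,\ldots,x_m^d)$. Apply the flat substitution $x_i\mapsto x_i^d$ to the linear resolution of $(x_1,\ldots,x_m)^{N+1}$. This shows that $A/Q^{N+1}$ has a pure resolution with shifts $0,(N+1)d,\ldots,(N+m)d$ and last Betti number $\binom{N+m-1}{m-1}$. Dualizing, we see that the finite length module
\[C=\ext^m_A(A/Q^{N+1},A)\bigl(-(N+m+1)d\bigr)\]
has $\binom{N+m-1}{m-1}$ generators and a pure $A$-resolution with shifts
\[d,\ 2d,\ \ldots,\ md,\ (N+m+1)d.\]

Let $S=A[y_1,\ldots,y_c]$ and $Y=(y_1,\ldots,y_c)$, and view $C$ as an $S$-module killed by $Y$. Its minimal $S$-resolution is obtained by tensoring its $A$-resolution with the Koszul complex on $y_1,\ldots,y_c$. So over $S$ we have $T_i(C)\le(i+1)d$ for $i<m$, and $T_p(C)=(N+m+1)d+c$.

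The $A$-module $Y^d/Y^{d+1}$ is free on $\binom{d+c-1}{c-1}$ generators of degree $d$, so by \eqref{eqrank} it maps onto $C$. Let $I$ be the kernel of the induced map $Y^d\to C$. Then $Y^{d+1}\subseteq I\subseteq Y^d$, so $\codim(I)=c$, and there is an exact sequence
\[0\to C\to S/I\to S/Y^d\to0.\]
We have $T_i(S/Y^d)\le d+i-1$ for $i\ge1$, and $\pd(S/Y^d)=c<p$. The long exact sequence of $\tor$ now gives the bounds for $i<m$, as well as $\tor_p^S(S/I,k)\cong\tor^S_p(C,k)$.
\end{proof}

\begin{cor}\label{sharp}
Fix $c\ge2$ and $p\ge c+2$, and consider ideals with $\codim(I)=c$ and $\pd(S/I)=p$.
\begin{enumerate}
\item[(a)] Let $s=p-c-1$. As $D\to\infty$, the largest value of $\reg(S/I)$ subject to $\reg_s(S/I)<D$ lies between two positive constant multiples of $D^{(p-2)/(p-c-1)}$.
\item[(b)] If $c<i<p-c$, then the ratio $T_p(S/I)/\bigl(T_i(S/I)+T_{p-i}(S/I)\bigr)$ is unbounded.
\end{enumerate}
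\end{cor}

\begin{proof}
Put $m=p-c$ and $s=m-1$. For large $d$, take the largest $N$ that satisfies \eqref{eqrank}. The two sides of \eqref{eqrank} are polynomials of degree $s$ in $N$ and of degree $c-1$ in $d$. So $N\ge\varepsilon d^{(c-1)/s}$ for some $\varepsilon>0$ depending only on $c$ and $p$. The ideal of Proposition~\ref{examples} has $\reg_s(S/I)<md$ and
\[\reg(S/I)\ge T_p(S/I)-p\ge Nd\ge\varepsilon d^{(p-2)/s}.\]
Taking $d=\lfloor D/m\rfloor$ gives the lower bound in (a), and the upper bound is Corollary~\ref{cyclic}(a).

In (b), both $i$ and $p-i$ are less than $m$. Hence $T_i(S/I)+T_{p-i}(S/I)\le(p+2)d$, and the ratio exceeds $N/(p+2)$.
\end{proof}

\begin{ex}
Take $c=2$, $m=4$, $N=3$ and $d=19$, so that both sides of \eqref{eqrank} equal $20$. We get an ideal in six variables with $T_3(S/I)\le76$ and $T_6(S/I)=154$. Thus
\[T_6(S/I)>T_3(S/I)+T_3(S/I).\]
By Corollary~\ref{lincyclic}(b), there is no counterexample to \eqref{eqconvex} in fewer variables.
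\end{ex}

For $c\ge2$ and $p\ge c+2$, Corollaries~\ref{lincyclic}(a) and~\ref{sharp}(a) show that $p-c$ is exactly the number of steps needed for a linear regularity bound. The case $s=1$ shows that, for fixed $n\ge4$, the largest regularity of an ideal with $\dim(S/I)=2$ generated in degrees at most $d$ has order $d^{n-2}$. Here the new part is the upper bound, which had order $d^{n-1}$ in \eqref{eqCFN}; for earlier examples of large regularity in dimension two, see \cite{C} and \cite{CF}.

We do not know whether $\gamma$ is optimal in general when $s<p-c-1$. For $s=\lceil p/2\rceil$ and $p\ge6$, Corollary~\ref{sharp}(a) with $c=p-s-1$ forces an exponent of at least $(p-2)/\lceil p/2\rceil$. Together with Corollary~\ref{cyclic}(b), this places the best exponent for half of the syzygies, valid for all $p$, between $2$ and $e$.

\end{document}
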